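\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Sph}{\mathbf S}
\newcommand{\B}{\mathbf B}
\newcommand{\Max}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{Nonconvex Hypersurfaces with Highly Connected Shades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{shade} of a closed hypersurface $M^n\to\R^{n+1}$ is the preimage of
an open hemisphere under its Gauss map. Ghomi proved that $k$-connected
shades force convexity when $n\leq 2k+1$, or when $n=2k+2$ and
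$H_{k+1}(M;\Z)=0$, and left open whether the last condition is needed for
$k\geq1$. We show that it is needed for every $k$. In particular
$\Sph^2\times\Sph^2$ embeds in $\R^5$ with simply connected shades.
More generally, every connected sum of products of two spheres has an
embedding whose shades are as highly connected as the manifold itself.
This determines the $(2k+2)$-manifolds which admit nonconvex embeddings with
$k$-connected shades, up to diffeomorphism for $k\neq1$ and up to
homeomorphism for $k=1$. We also show that for $n\geq3$ every closed
hypersurface may be deformed into a nonconvex one with connected shades.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M^n$, $n\geq2$, is a compact connected oriented
manifold without boundary, and immersions are $C^\infty$. An immersion
$f\colon M\to\R^{n+1}$ with unit normal $\nu$ assigns to each $u\in\Sph^n$
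a \emph{shading function} and a \emph{shade},
\[
\sigma_u\coloneqq\ip{\nu}{u},\qquad
S_u\coloneqq\{\sigma_u>0\}=\nu^{-1}(H_u),
\]
where $H_u$ is the open hemisphere with pole $u$. We call $f$ \emph{convex}
if it is an embedding onto the boundary of a convex body. The shades are
then connected, and Wente's shadow problem of 1978 concerns the converse.
Ghomi solved it for surfaces: connected shades imply convexity for the
sphere \cite{ghomi2002}, but not for the torus \cite{ghomi2002} or for
any higher genus \cite{ghomi2007}. Recently he proved
\cite[Thm.~1.1]{ghomi2026} that an immersion with $k$-connected shades is
convex if
\begin{equation}\label{eq:ghomi}
n\leq 2k+1,\qquad\text{or}\qquad n=2k+2\ \text{ and }\ H_{k+1}(M;\Z)=0,
\end{equation}
and he found nonconvex spheres with $k$-connected shades in all dimensions
$n\geq2k+3$. He left open whether the homological condition in
\eqref{eq:ghomi} can be removed for $k\geq1$, and singled out the case of
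$\Sph^2\times\Sph^2$ in $\R^5$ \cite[Note~2.9]{ghomi2026}.
Our first result settles this in every dimension.

\begin{theorem}\label{thm:sums}
Let $k\geq0$, and let $M^n$ be a connected sum of products
$\Sph^{p_j}\times\Sph^{n-p_j}$, $j=1,\dots,g$, where $g\geq1$ and
$k+1\leq p_j\leq n/2$. Then there is an embedding $M\to\R^{n+1}$ whose
shades are all $k$-connected.
\end{theorem}

None of these manifolds is a sphere, so none of the embeddings is convex.
For $n=2$ we recover the existence results of
\cite{ghomi2002,ghomi2007} by another construction. For $n=2k+2$ we obtain
a converse to Ghomi's theorem, and a complete list of the exceptional
manifolds:

\begin{theorem}\label{thm:classification}
Let $n=2k+2$. If $n\neq4$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ has a nonconvex embedding in $\R^{n+1}$ with $k$-connected shades.
\item $M$ embeds in $\R^{n+1}$, is $k$-connected, and $H_{k+1}(M;\Z)\neq0$.
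\item $M$ is diffeomorphic to a connected sum of $g\geq1$ copies of
$\Sph^{k+1}\times\Sph^{k+1}$.
\end{enumerate}
If $n=4$, then \textup{(iii)}$\Rightarrow$\textup{(i)}$\Rightarrow$\textup{(ii)},
and \textup{(ii)} implies that $M$ is homeomorphic to such a sum.
\end{theorem}

In dimensions $n\geq2k+3$ one may ask, in the same spirit, which
hypersurfaces can be given $k$-connected shades. In the case $k=0$, which
is the one Wente considered, all of them can:

\begin{theorem}\label{thm:connected}
If $n\geq3$, then every immersion $f\colon M\to\R^{n+1}$ is regularly
homotopic to a nonconvex immersion with connected shades, which may be
chosen arbitrarily $C^0$-close to $f$. If $f$ is an embedding, the homotopy
may be taken through embeddings.
\end{theorem}

So, among the manifolds which occur as closed hypersurfaces, $\Sph^2$ is
the only one for which connected shades imply convexity. We do not prove an
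analogue of Theorem~\ref{thm:connected} for $k\geq1$; see
Note~\ref{note:open}.

To prove Theorem~\ref{thm:sums} we drill tunnels through a convex body.
A rotationally symmetric tunnel has disconnected shades in some directions,
so we perturb its rim. The perturbed tunnel is still foliated by spheres on
which each shading function is, up to a positive factor, an affine function.
A lifting principle, which was first applied to shades in \cite{ghomi2026},
then reduces the problem to the convexity of certain functions on $\R^{p_j}$,
and we arrange this by an explicit choice of the perturbation.
For Theorem~\ref{thm:connected} we make the hypersurface nearly polyhedral,
and raise a thin fin along a curve which visits all of its facets. As with the
tubes in \cite{ghomi2002}, the shades of the fin are controlled by the
directions tangent to its core.

\section{Connected Sums of Sphere Products}\label{sec:sums}

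Here we prove Theorems~\ref{thm:sums} and \ref{thm:classification}.
A map is \emph{$j$-connected} if it is bijective on $\pi_i$ for $i<j$ and
surjective on $\pi_j$, for all base points. A pair is $j$-connected if its
inclusion map is. Note that if $\pi\circ\iota$ is $j$-connected and $\pi$ is
$(j+1)$-connected, then $\iota$ is $j$-connected. We need two standard facts.

\begin{lemma}\label{lem:lifting}
Let $E$ be an open subset of a product $B\times F$, and let $P\subset B$ be
its projection. If all fibers of $E\to P$ are $j$-connected, then $E\to P$
is $(j+1)$-connected.
\end{lemma}

Indeed $E\to P$ is a Serre microfibration, and a Serre microfibration with
$j$-connected fibers is $(j+1)$-connected \cite[Prop.~2.6]{grw2018}.
This extends a lemma of Weiss \cite{weiss2005}; see also
\cite{raptis2017} and \cite[Lem.~2.2]{ghomi2026}.

\begin{lemma}\label{lem:gluing}
Suppose that a manifold $Z$ is cut into two pieces $Z_+$, $Z_-$ by a smooth
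hypersurface $Z_0=Z_+\cap Z_-$ in its interior. If $(Z_-,Z_0)$ is
$j$-connected, then so is $(Z,Z_+)$.
\end{lemma}

\begin{proof}
Up to homotopy equivalence relative to $Z_0$, the piece $Z_-$ is obtained from
$Z_0$ by attaching cells of dimension greater than $j$
\cite[Sec.~4.1]{hatcher2002}. Then $Z$ is obtained from $Z_+$ in the same way.
\end{proof}

\subsection{The necks}\label{subsec:necks}
Fix $1\leq p\leq q$ with $p+q=n$. We write points of
$\R^{n+1}=\R^{q+1}\oplus\R^p$ as $(X,Y)$, and directions as $u=(a,b)$.
The letters $x$ and $y$ denote points of $\Sph^q$ and $\Sph^{p-1}$.

Given $0<\delta<1$, let $\Gamma$ be a smooth convex closed curve of positive
curvature in the half disk $\{r>0,\ r^2+z^2\leq1\}$, which is symmetric about
the line $z=0$ and coincides with the unit circle where $r\geq\delta$. The
hypersurface $\{(|X|,|Y|)\in\Gamma\}$ is diffeomorphic to $\Sph^p\times\Sph^q$.
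It results from the unit sphere by replacing
\[
U\coloneqq\Sph^n\cap\{|X|\leq\delta\}\qquad\text{with}\qquad
N_0\coloneqq\{(|X|,|Y|)\in\Gamma,\ |X|\leq\delta\}.
\]
Parametrize $\Gamma\cap\{r\leq\delta,\ z\geq0\}$ by
$\theta\in[-\pi/2,\theta_1]$, where $\sin\theta_1=\delta$, so that its outward
normal is $(\sin\theta,\cos\theta)$. Then $N_0$ consists of the points
$(rx,zy)$, and has normal $(\sin\theta\,x,\cos\theta\,y)$. Since $z=0$ at
$\theta=-\pi/2$, these coordinates identify $N_0$ with $B\times\Sph^q$, where
$B$ is the $p$-ball obtained from $[-\pi/2,\theta_1]\times\Sph^{p-1}$ by
collapsing $\{\theta=-\pi/2\}$ to a point, its \emph{center}.

We will perturb $N_0$ near the rim $\theta=0$. There
$s\coloneqq\tan\theta/r$ is a coordinate on $\Gamma$, which increases with
$\theta$. Fix a small interval $J=[-s_0,s_0]$ of values of $s$, on which
$(sr)^2=\tan^2\theta$ has positive second derivative with respect to $s$. Put
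$c(s)\coloneqq z+sr^2/2$. As $dz=-sr\,dr$, we have $c'(s)=r^2/2$.

Let $A(s,y)$ be a smooth family of symmetric operators on $\R^{q+1}$, defined on
$J\times\Sph^{p-1}$, which equals $sI$ for $s$ near $\partial J$. We always
assume that $A$ is $C^\infty$-close to $sI$; in particular
$A_s\coloneqq\partial A/\partial s$ is positive definite. Set
$\Phi(s,y,X)\coloneqq c(s)-\frac12\ip{A(s,y)X}{X}$, and replace the part of
$N_0$ where $s\in J$ by the points
\begin{equation}\label{eq:neck}
X=r(s)\,A_s^{-1/2}x,\qquad Y=\Phi\,y+\nabla_y\Phi.
\end{equation}
Here $\nabla_y$ is the gradient on $\Sph^{p-1}$, taken with $s$ and $X$ fixed.
For $A=sI$ these formulas give $(rx,zy)$. So the resulting \emph{neck}
$N\cong B\times\Sph^q$ is a $C^\infty$-small perturbation of $N_0$, and agrees
with $N_0$ near its boundary. For $a\in\R^{q+1}$ and $\theta>-\pi/2$ define
\[
v_a(\theta,y)\coloneqq
\begin{cases}
r\,A_s^{-1/2}Aa&\text{over }J,\\
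\tan\theta\;a&\text{elsewhere},
\end{cases}
\qquad\quad \rho_a\coloneqq|v_a|.
\]

\begin{lemma}\label{lem:shading}
On $N$ the function $\sigma_u$ has the sign of
$\ip{v_a(\theta,y)}{x}+\ip{b}{y}$ when $\theta>-\pi/2$, and equals
$-\ip{a}{x}$ over the center of $B$.
\end{lemma}

\begin{proof}
Only the perturbed part needs attention. There
$\partial\Phi/\partial s=\frac12\bigl(r^2-\ip{A_sX}{X}\bigr)=0$ by
\eqref{eq:neck}. So differentiating $\ip{Y}{y}=\Phi$ along $N$ gives
\[
\ip{dY}{y}+\ip{Y}{dy}=\ip{\nabla_y\Phi}{dy}-\ip{AX}{dX}.
\]
Since $\ip{Y}{dy}=\ip{\nabla_y\Phi}{dy}$, the vector $(AX,y)$ is normal to $N$.
It points outward, as it does for $A=sI$, and its inner product with $(a,b)$ is
$\ip{v_a}{x}+\ip{b}{y}$.
\end{proof}

\begin{lemma}\label{lem:valley}
If $A$ is sufficiently close to $sI$, then for all $a\neq0$ and $y$ the
function $\rho_a^2$ has positive second derivative with respect to $s$ on $J$.
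There is a point $\theta_a(y)$ over the interior of $J$, depending smoothly on
$(a,y)$, such that $\rho_a(\,\cdot\,,y)$ is decreasing for
$\theta\leq\theta_a(y)$ and increasing for $\theta\geq\theta_a(y)$.
\end{lemma}

\begin{proof}
We may assume that $|a|=1$. For $A=sI$ we have $\rho_a^2=\tan^2\theta$, so the
first assertion follows from the choice of $J$ and compactness. For any $A$ the
same formula holds outside $J$ and near $\partial J$. Hence there is a unique
minimum point, which lies in the interior of $J$. It is smooth in $(a,y)$ by
the implicit function theorem.
\end{proof}

\subsection{Choice of the perturbation}
The shades will be governed by the functions
\[
\mu_a(y)\coloneqq\min_\theta\rho_a(\theta,y),\qquad y\in\Sph^{p-1}.
\]
For $N_0$ they vanish identically. We first make $\mu_a$ positive except for
$a$ on $q+1$ lines, and then treat each of these lines by a second
perturbation. The key point is that the second perturbations are supported at
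different values of $s$, and so do not interact.

\begin{proposition}\label{prop:convex}
There are families $A$, arbitrarily close to $sI$, such that for every $a\neq0$
the function $\mu_a$ has at most one zero on $\Sph^{p-1}$, and its positively
$1$-homogeneous extension to $\R^p$ is convex.
\end{proposition}

\begin{proof}
Let $\chi\colon J\to[0,1]$ be a smooth function which vanishes near $\partial J$
and equals $1$ on $\frac12J$. Let $D$ be a symmetric operator with an orthonormal
eigenbasis $e_0,\dots,e_q$ and distinct small eigenvalues $d_0,\dots,d_q$ in
the interior of $\frac12J$. Put
\[
A^0\coloneqq sI-\chi(s)D.
\]
We fix $D$ from now on. If $s=\chi(s)d_i$, then $s\in\frac12J$ and so $s=d_i$.
Hence $A^0(s)a=0$ for some $s$ only if $a$ is parallel to some $e_i$.
So the function $\mu_a^0$ associated with $A^0$, which does not depend on $y$,
is positive for all other $a$.

Choose smooth functions $\chi_i$ with disjoint supports in $\frac12J$, such that
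$\chi_i=1$ on an open interval $J_i$ containing $d_i$. Let $K_i$ be the inverse
of $d_iI-D$ on $e_i^\perp$. Since $p\leq q$, there are linear isometric
embeddings $L_i\colon\R^p\to e_i^\perp$. For small $\eps>0$ define operators
$G=G(s,y)$ and $A$ by
\[
Ga\coloneqq a+\eps\sum_i\chi_i(s)\ip{a}{e_i}K_iL_i\,y,
\qquad\quad A\coloneqq G^TA^0G.
\]
We claim that, for $\eps$ small and every $a\neq0$,
\begin{equation}\label{eq:claim}
\begin{gathered}
\mu_a\text{ has at most one zero, and away from it}\\
\mu_a''+\mu_a>0\text{ along every unit speed great circle.}
\end{gathered}
\end{equation}

First let $a=e_i+K_i\alpha$, where $\alpha\in e_i^\perp$ is small, and put
\[
w\coloneqq\alpha+\eps L_i\,y\in e_i^\perp.
\]
For $s=d_i+\tau\in J_i$ the operator $G$ does not depend on $s$. So $A_s=G^TG$,
and therefore $\rho_a=r\,|(sI-D)Ga|$. As $Ga=e_i+K_iw$, we obtain
\[
\rho_a^2=R(\tau,w)\coloneqq r(d_i+\tau)^2\bigl(\tau^2+|w+\tau K_iw|^2\bigr).
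\]
The function $R$ does not involve $\eps$ or $\alpha$. Writing
$r_i\coloneqq r(d_i)$, we have $R_\tau(0,w)=O(|w|^2)$ and
$R_{\tau\tau}(0,0)=2r_i^2$. So for $|w|$ less than some $w_0>0$ the equation
$R_\tau=0$ has a smooth solution $\tau(w)=O(|w|^2)$ with $d_i+\tau(w)\in J_i$.
By Lemma~\ref{lem:valley} this is the minimum point of $\rho_a$. Thus
\[
\mu_a(y)^2=R(\tau(w),w)=r_i^2\bigl(|w|^2+\Psi(w)\bigr),
\]
where $\Psi$ is smooth and $\Psi=O(|w|^4)$. Taking square roots, and decreasing
$w_0$ if necessary, we get
\begin{equation}\label{eq:expansion}
\mu_a(y)=r_i\bigl(|w|+\Xi(w)\bigr),\qquad
|\nabla^j\Xi(w)|\leq C|w|^{3-j}\quad(j=0,1,2),
\end{equation}
for $0<|w|<w_0$, with $C$ and $w_0$ independent of $\eps$ and $\alpha$.
Choose $\alpha_0>0$ with $2\alpha_0<w_0$ and $7C\alpha_0^2<3/4$, and suppose
that $|\alpha|<\alpha_0$ and $\eps<\alpha_0$. Then $\mu_a(y)=0$ only when $w=0$,
which holds for at most one $y$.

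Now let $y(t)$ be a unit speed great circle, and $\varrho(t)\coloneqq|w(t)|$.
Then $\varrho^2=\kappa_0+\kappa_1\cos(t-t_0)$, where
$\kappa_0=|\alpha|^2+\eps^2$ and $0\leq\kappa_1\leq2\eps|\alpha|\leq\kappa_0$.
Differentiating twice gives, wherever $\varrho\neq0$,
\[
\varrho''+\varrho=\frac{3\varrho^4+\kappa_0^2-\kappa_1^2}{4\varrho^3}
\geq\frac34\,\varrho.
\]
On the other hand $|w'|=|w''|=\eps$ and $\varrho<2\alpha_0$. So
\eqref{eq:expansion} yields
\[
\bigl|(\Xi\circ w)''+\Xi\circ w\bigr|
\leq C\bigl(\eps^2\varrho+\eps\varrho^2+\varrho^3\bigr)
\leq7C\alpha_0^2\,\varrho<\frac34\,\varrho.
\]
This proves \eqref{eq:claim} for these $a$, and hence for their nonzero
multiples. So it holds on an open neighborhood $O\subset\Sph^q$ of
$\{\pm e_0,\dots,\pm e_q\}$ which does not depend on $\eps$.

On the compact set $\Sph^q\setminus O$ the constants $\mu_a^0$ have a positive
lower bound. By Lemma~\ref{lem:valley} and the implicit function theorem,
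$\mu_a(y)^2$ is smooth in $(a,y,\eps)$, including at $\eps=0$. So
$\mu_a\to\mu_a^0$ in $C^2(\Sph^{p-1})$ as $\eps\to0$, uniformly for
$a\in\Sph^q\setminus O$. This completes the proof of \eqref{eq:claim}.

Finally, restrict the homogeneous extension of $\mu_a$ to a line which misses
the origin. The restriction is continuous and nonnegative, and has at most one
zero. Elsewhere its second derivative is a positive multiple of
$\mu_a''+\mu_a$. Such a function is convex. On lines through the origin
convexity follows from $\mu_a\geq0$.
\end{proof}

\subsection{Topology of the shades}
From now on $N$ is a neck given by Proposition~\ref{prop:convex}. For any vector
$v$ and number $\ell$, the set $\{x\in\Sph^q:\ip{v}{x}+\ell>0\}$ is nonempty
exactly when $|v|+\ell>0$. It is then an open cap, a punctured sphere, or all
of $\Sph^q$, and so is $(q-1)$-connected.

\begin{proposition}\label{prop:neck}
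For every $u$ the pair $(S_u\cap N,\,S_u\cap\partial N)$ is $(p-1)$-connected.
\end{proposition}

\begin{proof}
Let $P\subset B$ be the projection of $S_u\cap N\subset B\times\Sph^q$. By
Lemmas~\ref{lem:shading} and \ref{lem:lifting}, the projections
$S_u\cap N\to P$ and $S_u\cap\partial N\to P\cap\partial B$ are $q$-connected.
Since $q\geq p$, it is enough to show that $(P,P\cap\partial B)$ is
$(p-1)$-connected.

If $a=0$, then $P=\{\theta>-\pi/2,\ \ip{b}{y}>0\}$, which deformation retracts
onto $P\cap\partial B$. Suppose that $a\neq0$. Then $P$ consists of the center
of $B$ and the points where $\rho_a(\theta,y)+\ip{b}{y}>0$. Let $P_+$ and $P_-$
be the parts of $P$ where $\theta\geq\theta_a(y)$ and $\theta\leq\theta_a(y)$
respectively. By Lemma~\ref{lem:valley}, increasing $\theta$ deformation
retracts $P_+$ onto $P\cap\partial B$, and decreasing $\theta$ contracts $P_-$
to the center. Furthermore $P_+\cap P_-$ is homeomorphic to
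\[
T\coloneqq\{y\in\Sph^{p-1}:\mu_a(y)+\ip{b}{y}>0\}.
\]
By Proposition~\ref{prop:convex}, $\Sph^{p-1}\setminus T$ is the intersection of
the sphere with a closed convex cone. It contains no antipodal pair $\pm y$,
for otherwise $\mu_a(y)+\mu_a(-y)\leq0$ and $\mu_a$ would have two zeros. So
either $T=\Sph^{p-1}$, or else there is a point $y_0\notin T$, and $T$ contracts
to $-y_0$ along the great semicircles from $y_0$. In both cases
$(P_-,P_+\cap P_-)$ is $(p-1)$-connected. By Lemma~\ref{lem:gluing} so is
$(P,P_+)$, and hence so is $(P,P\cap\partial B)$.
\end{proof}

We also need to know the effect of removing $U$ from the sphere.

\begin{lemma}\label{lem:removal}
For every $u$ the pair $(H_u\cap U,\,H_u\cap\partial U)$ is $q$-connected.
\end{lemma}

\begin{proof}
Identify $U$ with $\Sph^{p-1}\times\B^{q+1}$, where $\B^{q+1}$ is the closed unit
ball, by sending $(y,\xi)$ to the direction of $(\tan\theta_1\,\xi,\,y)$. Then
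$H_u\cap U$ is given by $\tan\theta_1\ip{a}{\xi}+\ip{b}{y}>0$. So $H_u\cap U$ and
$H_u\cap\partial U$ project onto the same subset of $\Sph^{p-1}$, the first with
convex fibers, and the second with $(q-1)$-connected fibers. Now apply
Lemma~\ref{lem:lifting} to both projections.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}
Since $p_i+p_j\leq n$, we may choose subspaces $V_j\subset\R^{n+1}$ of dimension
$p_j$, and arbitrarily short vectors $o_j$, such that $V_i\cap V_j=0$ and
$o_i-o_j\notin V_i+V_j$ for $i\neq j$. Then the affine spaces $o_j+V_j$ are at
positive distance from one another. Let $\varphi_j$ be smooth functions on
$\Sph^n$ with disjoint supports, such that $\varphi_j=1$ near $\Sph^n\cap V_j$.
If the $o_j$ are short enough, then
\[
h(\nu)\coloneqq1+\sum_j\varphi_j(\nu)\ip{o_j}{\nu}
\]
is the support function of a convex body $\Omega$ whose boundary is smooth and
positively curved. Near $\Sph^n\cap V_j$ the inverse of its Gauss map is
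$\nu\mapsto o_j+\nu$.

Apply Section~\ref{subsec:necks} to each splitting $V_j^\perp\oplus V_j$, with
$\delta$ small, to obtain sets $U_j\subset\Sph^n$ and necks $N_j$. Replace each
$o_j+U_j\subset\partial\Omega$ by $o_j+N_j$, and call the result $M'$.
Before it is perturbed, the $j$th neck lies in the convex hull of $o_j+U_j$.
These hulls are disjoint for small $\delta$, and each meets $\partial\Omega$
only in $o_j+U_j$, since $\Omega$ is strictly convex. So the hypersurface with
unperturbed necks is embedded. By Proposition~\ref{prop:convex} the
perturbations may be made so small that $M'$ is embedded as well.

Next we identify $M'$. For each $j$ choose a vector $e$ which lies in none of
the proper subspaces $V_i+V_j$. Then $\Sph^n\cap(V_j+[0,\infty)e)$ is a disk
which is bounded by $\Sph^n\cap V_j$ and misses all other $V_i$. So, for small
$\delta$, the set $U_j$ lies in a smooth ball in $\Sph^n$ which misses all other
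$U_i$. The $j$th replacement by itself turns the sphere into
$\Sph^{p_j}\times\Sph^{n-p_j}$. Hence, when the replacements are made in
succession, the $j$th one forms a connected sum with this product. So $M'$ is
diffeomorphic to $M$.

Finally fix $u$, and let $S_u'$ be the part of the shade of $M'$ which lies
outside the interiors of the necks. The Gauss map identifies $S_u'$ with
$H_u'\coloneqq H_u\setminus\bigcup_j\operatorname{int}U_j$. As $n-p_j\geq k+1$,
Lemmas~\ref{lem:removal} and \ref{lem:gluing} show that $(H_u,H_u')$ is
$(k+1)$-connected. Since $H_u$ is contractible, $S_u'$ is $k$-connected. As
$p_j-1\geq k$, Proposition~\ref{prop:neck} and Lemma~\ref{lem:gluing} show that
$(S_u,S_u')$ is $k$-connected. Hence $S_u$ is $k$-connected.\qed

\subsection{Proof of Theorem~\ref{thm:classification}}
Theorem~\ref{thm:sums} gives (iii)$\Rightarrow$(i). If the shades are
$k$-connected, then so is $M$ \cite[Lem.~2.6]{ghomi2026}. Together with Ghomi's
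criterion \eqref{eq:ghomi}, this gives (i)$\Rightarrow$(ii). The rest is
classical topology. Assume (ii), and put $m\coloneqq k+1$.

For $m=1$ we use the classification of surfaces. For $m=2$ the intersection
form of $M$ is even, since $M$ is stably parallelizable, and has signature zero,
since $M$ bounds a domain. So it is a sum of hyperbolic planes
\cite{milnor-husemoller1973}. By Freedman's theorem \cite{freedman1982}, a closed
simply connected smooth $4$-manifold is determined up to homeomorphism by its
intersection form, and the claim follows.

Let $m\geq3$, and let $W$ be the compact domain bounded by $M$. By van Kampen's
theorem $W$ is simply connected. By the Mayer--Vietoris sequence $H_i(W)$ is a
summand of $H_i(M)$ for $0<i<n$, and $H_n(W)=0$ by Alexander duality. So the
reduced homology of $W$ is free and concentrated in degree $m$. A compact simply
connected manifold of dimension at least $6$, with simply connected boundary and
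free homology, has a handle decomposition whose numbers of handles are its Betti
numbers \cite{smale1962}. Thus $W$ is a ball with $g$ handles of index $m$. The
attaching $(m-1)$-spheres are unknotted and unlinked in $\Sph^{2m}$ by general
position. So $W$ is a boundary connected sum of $\B^{m+1}$-bundles over
$\Sph^m$. These bundles are stably trivial, because $W$ is parallelizable, and
therefore trivial, because their rank exceeds $m$. Hence $M=\partial W$ is the
connected sum of $g$ copies of $\Sph^m\times\Sph^m$, where $g\geq1$ since
$H_m(M)\neq0$.\qed

\begin{note}
For immersions, too, no weaker condition on the group $H_{k+1}(M;\Z)$ can replace
the one in \eqref{eq:ghomi}. Indeed, if $n=2k+2$ and the shades are
$k$-connected, then $M$ is $k$-connected, so this group is free. Its rank is
even, because $\chi(M)=2\deg\nu$. By Theorem~\ref{thm:sums}, every positive even
rank is attained by a nonconvex example.
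\end{note}

\section{Connected Shades}\label{sec:connected}

We now prove Theorem~\ref{thm:connected}; so let $n\geq3$. In
Section~\ref{subsec:flattening} we deform $f$ so that a single closed curve meets
every component of every shade. In Section~\ref{subsec:fin} we raise a fin along
this curve, and in Section~\ref{subsec:proof} we check that the fin joins all
these components.

\subsection{Flattening}\label{subsec:flattening}
We use the regularized maximum \cite[Lem.~I.5.18]{demailly}. For $\eta>0$ let
$\Max(y_1,\dots,y_l)$ be the expected value of $\max_i(y_i+\xi_i)$, where the
$\xi_i$ are independent and have a common smooth even density supported in
$[-\eta,\eta]$. The function $\Max$ is smooth, and commutes with adding a constant
to all variables. Its partial derivative $\Max_i$ is the probability that the
$i$th term is the largest. Therefore
\begin{equation}\label{eq:max}
\Max_i\geq0,\qquad\sum_i\Max_i=1,\qquad\Max_{ij}\leq0\quad\text{for }i\neq j.
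\end{equation}
We call $y_i$ \emph{active} if $y_i>\max_jy_j-2\eta$. Inactive variables may be
omitted from $\Max$, and $\Max=y_i$ when $y_i$ is the only active one.

\begin{lemma}\label{lem:flattening}
There are an immersion $f_0$, arbitrarily $C^1$-close to $f$, and a smooth simple
closed curve $\gamma\subset M$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every component of every shade of $f_0$ meets $\gamma$.
\item $\gamma$ is a cyclic chain of compact arcs which are alternately
\emph{flat} and \emph{turning}. Near a flat arc $f_0$ lies in a hyperplane, and
the arc is not a line segment. Near a turning arc $f_0$ is a cylinder over a
planar curve, the arc is a cross section orthogonal to the rulings, and the
normal rotates monotonically along it through an angle in $(0,\pi/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a thin compact collar $M\times[-t_0,t_0]$, with the Euclidean structure
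pulled back by $(m,t)\mapsto x=f(m)+t\nu(m)$. For a large constant $C$, the
functions $\phi^-\coloneqq C|x|^2$ and $\phi^+\coloneqq\phi^-+t$ have positive
definite Hessians. Choose a finite $\lambda$-dense set of points $x_i$ in the
collar. Let $\ell_i^\pm$ be the affine function tangent to $\phi^\pm$ at $x_i$,
plus a generic constant of size less than $\lambda^2$. It is defined on a
Euclidean ball about $x_i$ whose radius is independent of $\lambda$, and at each
point we compare the functions which are defined there. By uniform convexity,
$\ell_i^\pm$ comes within $\lambda^2$ of $\max_j\ell_j^\pm$ only at distance
$O(\lambda)$ from $x_i$. So for small $\lambda$ and $2\eta<\lambda^2$,
\[
g_0\coloneqq\max_i\ell_i^+-\max_j\ell_j^-\qquad\text{and}\qquad
g\coloneqq\Max\bigl((\ell_i^+)_i\bigr)-\Max\bigl((\ell_j^-)_j\bigr)
\]
are piecewise affine and smooth respectively. By \eqref{eq:max},
$|g-t|+|dg-dt|=O(\lambda)$. Thus $\{g=0\}$ is the graph of a $C^1$-small function
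on $M$. This defines $f_0$, whose shades are the sets $\{g=0,\ \partial_ug>0\}$.
Likewise $\Sigma\coloneqq\{g_0=0\}$ is a polyhedral graph over $M$.

Since the added constants are generic, the functions which attain the two maxima
at a point of $\Sigma$ have affinely independent differentials. So there are two
such functions on an open facet of $\Sigma$, three on an open ridge, and more
only on faces of codimension at least two. These last faces do not disconnect
$\Sigma$. As $n\geq3$, there is then a simple closed curve in $\Sigma$ which
avoids them, passes through every facet, is smooth and not straight in each
passage, and crosses ridges along pairs of segments orthogonal to them. Fix this
curve, and let $\eta$ be small. Near the curve, $\{g=0\}$ agrees with $\Sigma$
except at the crossings, where it is a cylinder over a convex arc which rounds
the corner. Replacing the corners by these arcs we obtain $\gamma$. The normals
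of adjacent facets are distinct and differ by $O(\lambda)$, so (b) holds.

Let $F_{ij}$ be the set where $\ell_i^+=\ell_j^-$ and these are the only active
functions. It is a convex subset of a facet of $\Sigma$, and of $\{g=0\}$. If it
is nonempty, then it meets $\gamma$, provided that $\eta$ is small. So for (a)
it suffices to join each point $x\in S_u$ to some $F_{ij}$ within $S_u$.

Cover $\Sigma$ by finitely many balls centered on $\Sigma$, independent of $\eta$,
such that on the closed concentric ball of twice the radius the two maxima are
attained only by functions which attain them at the center. For small $\eta$
these balls also cover $\{g=0\}$, and no other functions are active on the doubled
balls. Choose a ball containing $x$, and let $y=(y_i)$ and $y'=(y_j')$ be the
values of the relevant functions $\ell_i^+$ and $\ell_j^-$. By affine
independence, any change of $(y,y')$ is realized, up to a common additive
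constant, by a displacement of $x$ of comparable size. So we may vary $y$ at
will, while adding a constant to all $y'_j$ to keep $g=0$. With
$c_i\coloneqq\partial_u\ell_i^+$ and $c_j'\coloneqq\partial_u\ell_j^-$ we have
\[
\partial_ug=\sum_ic_i\,\Max_i(y)-\sum_jc_j'\,\Max_j(y').
\]
If at least two of the $y_i$ are active, choose an active one with the least
$c_i$. Lower it, together with all inactive variables, at unit speed until it
becomes inactive. This takes time at most $4\eta$, and no variable becomes active.
By \eqref{eq:max}, $\partial_ug$ changes meanwhile at the rate
\[
-\sum_{l\neq i}(c_l-c_i)\,\Max_{il}(y)\geq0.
\]
Repeat this until only one $y_i$ is active. Then treat $y'$ in the same way,
lowering each time an active variable with the greatest $c_j'$. The resulting
path has length $O(\eta)$, so it stays in the doubled ball. It lies in $S_u$,
and ends in some $F_{ij}$.
\end{proof}

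Write $\gamma(s)$ for the image of the curve under $f_0$, parametrized by arc
length, and $\nu(s)$ for the normal of $f_0$ along it. Let
$E_s\coloneqq\{\gamma'(s),\nu(s)\}^\perp$, and let $u^\perp(s)$ be the orthogonal
projection of $u$ to $E_s$.

\begin{lemma}\label{lem:interval}
Every component $I$ of $\{s:\ip{\nu(s)}{u}>0\}$ contains a point where
$u^\perp\neq0$.
\end{lemma}

\begin{proof}
On a turning arc, the set where $\ip{\nu}{u}>0$ is either empty or an interval
containing an endpoint. So $I$ contains a flat arc. Suppose that $u^\perp=0$
on $I$. Along any flat arc in $I$, the constant vector $u-\ip{u}{\nu}\nu$ is then
parallel to $\gamma'$. The arc is not straight, so this vector vanishes and
$\nu=u$ there. The next turning arc rotates $\nu$ by less than $\pi/2$, so the
next flat arc also lies in $I$. Hence $\nu=u$ on both flat arcs, which is
impossible since the angle of rotation is positive.
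\end{proof}

\subsection{The fin}\label{subsec:fin}
By Lemma~\ref{lem:flattening}(b), $\nu'$ is parallel to $\gamma'$. Moreover, for
small $\delta>0$ the disks $\{\gamma(s)+\xi:\xi\in E_s,\ |\xi|\leq3\delta\}$ form
a tubular neighborhood $Q$ of $\gamma$ in the hypersurface, and the normal equals
$\nu(s)$ on each of them.

Choose a smooth profile curve in the $(\varrho,t)$-plane as follows. It starts at
$(3\delta,0)$ along the line $t=0$, turns monotonically into the vertical segment
$\{\delta\}\times[\delta,3\delta]$, turns monotonically back, and ends at
$(0,4\delta)$ along the line $t=4\delta$. Its unit normal is
$(\sin\theta,\cos\theta)$, where $\theta$ rises from $0$ to $\pi/2$ on the first
part, and falls back to $0$ on the last. Replace $Q$ by the hypersurface
\[
\gamma(s)+t\,\nu(s)+\varrho\,\xi,\qquad\xi\in E_s,\quad|\xi|=1,
\]
where $(\varrho,t)$ runs over the profile. For small $\delta$ it lies in a normal
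collar of $f_0$, and flattening the profile gives an isotopy to $Q$ within that
collar. Since $\ip{\nu'}{\xi}=0$, its unit normal is
$\cos\theta\,\nu(s)+\sin\theta\,\xi$. So
\begin{equation}\label{eq:fin}
\sigma_u=\cos\theta\ip{\nu(s)}{u}+\sin\theta\ip{\xi}{u^\perp(s)}.
\end{equation}
Where the profile first turns, the principal curvature along it has the sign
opposite to that of the curvatures in the directions of $\xi$. So the new
hypersurface is not convex.

The vertical part of the profile sweeps out the tube of radius $\delta$ about the
strip $\psi(s,t)\coloneqq\gamma(s)+t\nu(s)$, which is defined on the closure of
$V\coloneqq\Sph^1\times(\delta,3\delta)$. For a perturbation of $\psi$, let
$Z_u\subset V$ be the closed subset where $u$ is tangent to the perturbed strip.

\begin{lemma}\label{lem:generic}
There is an arbitrarily $C^\infty$-small perturbation of $\psi$, which agrees with
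$\psi$ to infinite order along $\partial V$, such that $V\setminus Z_u$ is nonempty
and connected for every $u$.
\end{lemma}

\begin{proof}
Let $\mathcal G\subset V$ be the union of the curves on which $s$ or $t$ has a
constant rational value. Fix $n+1$ of these curves, with repetitions allowed.
Consider the $1$-jets of immersions at $n+1$ distinct points of $V$, such that the
$i$th point lies on the $i$th curve and the tangent planes have a direction in
common. They form a finite union of submanifolds of the multijet space, of
codimension at least
\[
(n+1)+(n+1)(n-1)-n=n^2.
\]
Since $n\geq3$, this exceeds $2(n+1)=\dim V^{n+1}$. So these jets are avoided by a
residual set of perturbations, by the multijet transversality theorem
\cite[Thm.~II.4.13]{golubitsky-guillemin1973}. Its proof uses only compactly
supported perturbations, and so applies with the stated boundary condition.
There are countably many choices of the curves. So we may arrange that
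$Z_u\cap\mathcal G$ has at most $n$ points for every $u$. Then
$\mathcal G\setminus Z_u$ is connected and dense in $V$, and therefore
$V\setminus Z_u$ is connected.
\end{proof}

Replace the tube about $\psi$ by the tube of radius $\delta$ about this
perturbation, and call the resulting immersion $f_1$. The perturbation is chosen
after $\delta$, so this last change is as $C^1$-small as we wish.

\subsection{Proof of Theorem~\ref{thm:connected}}\label{subsec:proof}
By construction $f_1$ is nonconvex, is $C^0$-close to $f$, and is regularly
homotopic to $f$, through embeddings if $f$ is embedded. It remains to show that
each shade $S_u$ of $f_1$ is connected.

The normal of the tube is the radial direction from its core. So the part $T$ of
$S_u$ which lies over $V$ is a bundle of open hemispheres over $V\setminus Z_u$.
It is connected by Lemma~\ref{lem:generic}. We join every other point of $S_u$
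to $T$.

First take a point on the first or last part of the profile, where \eqref{eq:fin}
holds, and suppose that $u^\perp(s)\neq0$. Rotate $\xi$ to $u^\perp/|u^\perp|$
along a shortest arc in the unit sphere of $E_s$; this does not decrease
$\sigma_u$. Then move along the profile towards the vertical segment. The angle
$\theta$ increases to $\pi/2$, so $\sigma_u$ remains positive by \eqref{eq:fin}.
We arrive at a point of $S_u$ on the boundary of the tube. As $S_u$ is open, we
may continue into $T$.

If instead $u^\perp(s)=0$, then $\cos\theta>0$ and $\ip{\nu(s)}{u}>0$. Keep the
point of the profile fixed, and vary $s$, carrying $\xi$ along, towards the point
given by Lemma~\ref{lem:interval}. By \eqref{eq:fin} we remain in $S_u$ as long as
$u^\perp$ vanishes, and hence slightly longer. This leads to the previous case.

Any remaining point of $S_u$ lies outside $Q$, where $f_1=f_0$. By
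Lemma~\ref{lem:flattening}(a), a path in the shade of $f_0$ joins it to $\gamma$.
Following this path until it first reaches $\partial Q$, we arrive at a point
which has already been treated.\qed

\begin{note}\label{note:open}
Let $n\geq2k+3$. If $M$ has an immersion with $k$-connected shades, then $M$ is
$k$-connected \cite[Lem.~2.6]{ghomi2026}. For manifolds which immerse in
$\R^{n+1}$, this necessary condition is sufficient when $k=0$, by
Theorem~\ref{thm:connected}. It is also sufficient, for every $k$, for connected
sums of products of two spheres, by Theorem~\ref{thm:sums}. We have not been able
to decide whether it is sufficient in general when $k\geq1$. In dimension $2k+2$,
Theorem~\ref{thm:classification} does not address manifolds which immerse in
$\R^{n+1}$ but do not embed there.
\end{note}

\end{document}
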